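\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Which Casimir systems have temperature inversion symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which free-field Casimir systems have temperature inversion symmetry, and which are dual to some other free system at the reciprocal temperature. The only regularity we assume is a short-time expansion of the heat trace. A dual system exists if and only if the spectrum is a finite signed sum of arithmetic progressions whose multiplicities follow a fixed even power. The symmetry holds if and only if this sum is palindromic. For parallel plates this settles every self-adjoint boundary condition, and shows that symmetry between the plates is neither necessary nor sufficient. For a scalar field with an arbitrary potential on a closed connected manifold of any dimension, the symmetry occurs only on the circle and on the round three-sphere with conformal coupling.
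\end{abstract}

\section{Inversion laws and temperature inversion symmetry}

Santos and Tort \cite{ST} compared two links between the Casimir effect and blackbody radiation. The first is the duality of Fukushima and Ohta \cite{FO}, in which the substitution $2\ell\leftrightarrow 1/T$ converts the vacuum energy of plates a distance $\ell$ apart into a Stefan--Boltzmann expression. The second is the temperature inversion symmetry of Brown and Maclay \cite{BM}. With $\beta=1/T$ and $\hbar=c=k_B=1$, it reads
\begin{equation}\label{BM}
F(\beta)=(2\ell/\beta)^4\,F(4\ell^2/\beta).
\end{equation}
Santos and Tort separated the two by means of Boyer's Dirichlet--Neumann plates \cite{Boyer}. These admit the duality but lack the symmetrical boundary conditions with which (\ref{BM}) had been associated \cite{RT}.

Many other systems have been examined. For mixed and antiperiodic conditions the free energy splits into two parts with separate inversion laws \cite{STT,ABPR}, and (\ref{BM}) has been extended to the full modular group \cite{AB}. On the three-sphere it is the internal energy that inverts, while higher odd spheres give sums of terms with different weights \cite{Cardy,DK,GPP}. The law was observed to be lost on orbifold quotients of the sphere \cite{DK2}. All these results concern spectra known in closed form. Moreover, the failure of one formula does not exclude another, with a different scale, thermodynamic function or correction term. To our knowledge no necessary and sufficient condition has been given. We give one here.

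A \emph{system} $X$ has $p\geq0$ unbounded space directions and a nonempty discrete set of transverse frequencies $0<\omega_1<\omega_2<\cdots$. The frequencies carry real weights $g_j\neq0$, and we assume that $Z(u)=\sum_j g_j\omega_j^{-u}$ converges absolutely for large $\re u$. The thermal free energy per unit $p$-volume is
\begin{equation}\label{f}
f(\beta)=\frac1\beta\sum_j g_j\int\frac{d^pq}{(2\pi)^p}\,\ln\Bigl(1-e^{-\beta\sqrt{q^2+\omega_j^2}}\Bigr).
\end{equation}
For bosons the weights are the multiplicities. Fermions are included too: since $1+x=(1-x^2)/(1-x)$, a fermionic mode of frequency $\omega$ amounts to weight $1$ at $\omega$ and weight $-2^{-p}$ at $2\omega$.

Call a finite sum of terms $x^\alpha(\ln x)^l$, with $\alpha$ real and $l=0,1,2,\dots$, an \emph{elementary} function of $x$. The vacuum energy, the zero modes and the usual blackbody subtractions change $f$ only by elementary functions of $\beta$. We call the system \emph{regular} if
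\begin{equation}\label{reg}
K(t)=\sum_jg_je^{-t\omega_j^2}=\text{elementary}+O\bigl(t^{(p+1)/2}\bigr),\qquad t\downarrow0 .
\end{equation}
This holds for every operator of Laplace type on a compact manifold with the standard local boundary conditions \cite{BG,V}.

Put $\vartheta=\beta\,d/d\beta$. We say that a regular system $Y$, possibly with a different $p$, is a \emph{partner} of $X$ of weight $w$ if there are a length $\lambda>0$ and nonzero real polynomials $P,Q$ such that
\begin{equation}\label{law}
[P(\vartheta)f_X](\beta)=(\lambda/\beta)^w\,[Q(\vartheta)f_Y](\lambda^2/\beta)+\text{elementary}.
\end{equation}
The polynomials allow for the free energy, the internal energy $(1+\vartheta)f$, the entropy, the heat capacity and so on. Throughout, $w$ is any real number $\geq2$. This covers every law that exchanges the vacuum energy with the Stefan--Boltzmann term, because $w$ is then the dimension of spacetime. We say that $X$ has \emph{temperature inversion symmetry} if it is its own partner.

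Finally, the \emph{tower} of length $L$, order $k$ and coefficient $c$ is the spectrum $2\pi n/L$, $n\geq1$, with weights $c\,n^k$. Towers are summed by adding their weights.

\begin{theorem}\label{main}
Let $X$ be regular, let $w\geq2$, and put $k=w-p-2$.

(a) $X$ has a partner of weight $w$ if and only if $k$ is an even integer and $X$ is a finite sum of towers of order $k$, that is,
\begin{equation}\label{towers}
Z(u)=\zeta(u-k)\sum_{i=1}^h c_i\Bigl(\frac{L_i}{2\pi}\Bigr)^{u},\qquad L_1>\dots>L_h>0,\quad c_i\neq0 .
\end{equation}

(b) $X$ has temperature inversion symmetry of weight $w$ if and only if, in addition, the numbers $b_i=c_iL_i^{(k-p)/2}$ satisfy
\begin{equation}\label{pal}
L_iL_{h+1-i}=\lambda^2,\qquad b_{h+1-i}=\pm b_i
\end{equation}
for all $i$, with one length $\lambda$ and one sign.
\end{theorem}

Sufficiency is in essence the classical transformation law of Eisenstein series, which underlies the examples above. The new statement is necessity. It is a converse theorem in the tradition of Hamburger and Hecke \cite{Ham,Hecke}, but the frequencies are arbitrary real numbers and only one inversion is assumed. The proof uses the complex zeros of the Riemann zeta function to reduce (\ref{law}) to a functional equation of degree zero. For ordinary Dirichlet series such equations are known to force a palindromic polynomial \cite{CG,KP}, and we prove the version needed here. A related result is Folsom's characterization of modular units by the exponents of their product expansions \cite{Folsom}, where full modularity is assumed at the outset.

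We prove Theorem \ref{main} in the next section. We then apply it to plates (Theorem \ref{plates}), and to cavities and closed spaces (Theorem \ref{closed}).

\section{Inversion laws for an arbitrary spectrum}

Let $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. It satisfies $\zeta^*(s)=\zeta^*(1-s)$, and $s(s-1)\zeta^*(s)$ is entire of order one. Its zeros are nonreal and lie in the open strip $0<\re s<1$. We need nothing more about their position.

For large $\re s$ we have
\[
\int_0^\infty\beta^{s-2}\ln(1-e^{-\beta E})\,d\beta=-\Gamma(s-1)\zeta(s)E^{1-s}.
\]
Performing the momentum integral in (\ref{f}) and using the duplication formula, we find the Mellin transform
\begin{equation}\label{mellin}
\hat f(s)=\int_0^\infty\beta^{s-1}f(\beta)\,d\beta
=-\tfrac12(2\pi)^{u}\,\zeta^*(s)\,\pi^{-u/2}\,\Gamma(u/2)Z(u),
\end{equation}
where $u=s-p-1$. It decays exponentially along vertical lines. Mellin inversion therefore gives $\vartheta^nf=O(\beta^{-\sigma})$ for every $n$ and every sufficiently large $\sigma$.

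Multiplying $Z(u)$ by the M\"obius series for $1/\zeta(u-k)$ shows that every system has a representation (\ref{towers}) with $h\leq\infty$. The series converges absolutely for large $\re u$, and $L_i\to0$ if $h=\infty$. Since $u-k=s-w+1$, equation (\ref{mellin}) becomes
\begin{equation}\label{fact}
\hat f(s)=\zeta^*(s)\,\zeta^*(w-s)\,r(s)\,B(s),
\end{equation}
with
\[
r(s)=-\frac{\pi^{-k/2}}{2}\,\frac{\Gamma\bigl(\frac{s-p-1}{2}\bigr)}{\Gamma\bigl(\frac{s-w+1}{2}\bigr)},
\qquad B(s)=\sum_i b_iL_i^{\,s-w/2}.
\]
Suppose now that (\ref{law}) holds. We must show that $h$ is finite and $k$ is even.

\medskip\noindent\emph{Division by the zeta factors.}
The elementary term in (\ref{law}) is annihilated by some nonzero polynomial $N(\vartheta)$. Applying it replaces $P(x)$ by $N(x)P(x)$ and $Q(x)$ by $N(-w-x)Q(x)$, so we may assume that this term is absent. The left side of (\ref{law}) then decays faster than any power as $\beta\to\infty$, and the right side does so as $\beta\to0$. The Mellin transform $H(s)$ of their common value is thus entire and bounded in vertical strips. In a right and a left half-plane, respectively,
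\begin{equation}\label{H}
H(s)=P(-s)\hat f_X(s),\qquad H(s)=\lambda^{2s-w}Q(s-w)\hat f_Y(w-s).
\end{equation}
By (\ref{mellin}) and Stirling's formula, $H$ has finite order.

By (\ref{reg}), the function $\Gamma(u/2)Z(u)=\int_0^\infty t^{u/2-1}K(t)\,dt$ continues meromorphically to $\re u>-p-1$ and has only real poles there. Hence (\ref{mellin}) and the first identity in (\ref{H}) show that $H(s)/\zeta^*(s)$ has no nonreal pole in $\re s>0$. In other words, $H$ vanishes at every zero of $\zeta^*(s)$, to at least the same order.

The same argument for $Y$ shows that $H$ vanishes at the zeros of $\zeta^*(w-s)$, which lie in $w-1<\re s<w$. The two sets of zeros are disjoint because $w\geq2$. Therefore
\[
\Psi(s)=\frac{H(s)}{\zeta^*(s)\,\zeta^*(w-s)}
\]
is entire. Being a quotient of entire functions of finite order, it has finite order. In the two half-planes, (\ref{fact}) and (\ref{H}) give
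\begin{equation}\label{Psi}
\begin{aligned}
\Psi(s)&=P(-s)\,r_X(s)\,B_X(s),\\
\Psi(s)&=\lambda^{2s-w}Q(s-w)\,r_Y(w-s)\,B_Y(w-s).
\end{aligned}
\end{equation}
In each half-plane the ratio of gamma functions grows at most polynomially. Using the Phragm\'en--Lindel\"of principle in the strip between them, we obtain constants $A,a,C$ such that
\begin{equation}\label{growth}
|\Psi(s)|\leq C(1+|s|)^Ae^{a|\re s|}\qquad\text{for all }s .
\end{equation}

\medskip\noindent\emph{The number of towers is finite.}
Fix one of the lengths $L=L_j$ of $X$. For large $\tau$ put
\[
I(\tau)=\frac{1}{i\sqrt{\pi\tau}}\int_{\re s=\sigma}\Psi(s)\,L^{w/2-s}\,e^{(s-i\tau)^2/\tau}\,ds .
\]
By (\ref{growth}) this does not depend on $\sigma$.

First take $\sigma$ large and fixed, so that $\Psi=GB_X$ with $G(s)=P(-s)r_X(s)$. By Stirling's formula, $|G(\sigma+i\tau)|$ is asymptotic to a nonzero multiple of a power of $\tau$. Also $G(s)/G(\sigma+i\tau)\to1$ uniformly on the segment $|\operatorname{Im}s-\tau|\leq\tau^{2/3}$. The rest of the line contributes $O(e^{-\tau^{1/3}/2})$, and $B_X$ is bounded on the line. Integrating term by term gives
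\[
\frac{I(\tau)}{G(\sigma+i\tau)}=\sum_n b_n\Bigl(\frac{L_n}{L}\Bigr)^{i\tau-w/2}e^{-\frac\tau4\ln^2(L_n/L)}+o(1)\;\longrightarrow\;b_j .
\]
The limit follows by dominated convergence, since $e^{-\frac14\ln^2y}\leq e^{\sigma^2}y^\sigma$.

Next take $\sigma=-\sqrt\tau$. Then (\ref{growth}) gives $I(\tau)=O\bigl(\tau^A(e^aL)^{\sqrt\tau}\bigr)$. If $L<e^{-a}$, this decays faster than any power of $\tau$ and forces $b_j=0$, which is false. So every length is at least $e^{-a}$, and $h$ is finite.

\medskip\noindent\emph{The order is even.}
The first identity in (\ref{Psi}) now holds in the whole plane. If $k$ were not an even integer, $r_X$ would have a pole at $s=p+1-2n$ for every $n\geq0$. But $P(-s)B_X(s)\neq0$ for large negative $s$, where the smallest length dominates. Thus $\Psi$ would have poles, a contradiction. This proves necessity in (a), and shows that $r_X$ is rational.

\medskip\noindent\emph{The palindromic condition.}
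Let $Y=X$. The two expressions in (\ref{Psi}) then agree everywhere, and
\[
\lambda^{2s-w}B(w-s)=\sum_ib_i\,(\lambda^2/L_i)^{s-w/2}.
\]
Distinct exponentials are linearly independent over the rational functions. Hence $L\mapsto\lambda^2/L$ permutes the lengths, reversing their order, and $b_{h+1-i}=\rho\,b_i$ with $\rho$ independent of $i$. Applying this twice gives $\rho^2=1$, which proves necessity in (b).

\medskip\noindent\emph{Sufficiency.}
Assume (\ref{towers}) with $k$ even, and choose any $\lambda>0$. Let $Y$ have the same $p$, $k$ and $b_i$ as $X$, and the lengths $\lambda^2/L_i$. The function $\Gamma(u/2)\zeta(u-k)$ has finitely many poles, all real, and decays exponentially in vertical strips. So $Y$ is regular. From (\ref{fact}),
\begin{equation}\label{suff}
r(w-s)\,\hat f_X(s)=\lambda^{2s-w}\,r(s)\,\hat f_Y(w-s).
\end{equation}
Clear the denominators of $r$, invert the Mellin transform, and move the contour across the finitely many real poles. The residues are elementary, and the result is (\ref{law}). If (\ref{pal}) holds, then $f_Y=\pm f_X$, and the sign can be absorbed in $Q$. This completes the proof of Theorem \ref{main}.

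\medskip
For $k=0$ the function $r$ is constant and the free energy itself inverts, as in (\ref{BM}). For $k=2$ one finds $P=Q=1+\vartheta$, which is the law for the internal energy on the three-sphere. The splittings in \cite{STT,ABPR,DK} are decompositions into single towers.

Regularity cannot be dropped from the theorem. Take $p=0$, $\omega_n=n$ and
\[
ng_n=n^{11}+\epsilon\sum_{d|n}\mu(n/d)\,\tau_R(d),
\]
where $\tau_R$ is Ramanujan's function. For small $\epsilon>0$ the weights are positive. The internal energy is $\sum_n(\sigma_{11}(n)+\epsilon\,\tau_R(n))e^{-\beta n}$, a modular form of weight $12$ up to a constant, so (\ref{law}) holds with $Y=X$. Yet $g_n/n^{10}$ tends to $1$ and is not constant. It is therefore not periodic, as (\ref{towers}) would require.

We shall use the following consequence of the theorem. Suppose that the nonzero modes of an $m$-dimensional compact problem, $m\geq1$, have the heat trace
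\[
K(t)\sim\sum_{n\geq0}A_nt^{(n-m)/2},\qquad A_0>0,
\]
and that the system has a partner. Then $Z$ has a pole at $u=m$, so (\ref{towers}) forces $k=m-1$. For even $k\geq0$, the only poles of $\Gamma(u/2)\zeta(u-k)$ are at $u=k+1$ and, when $k=0$, at $u=0$. We conclude that
\begin{equation}\label{heat}
\begin{gathered}
m\text{ is odd},\qquad w=m+p+1,\\
A_n=0\ \text{ for all }n\geq1,\ \text{ except possibly $A_1$ when }m=1.
\end{gathered}
\end{equation}

\section{Inversion laws for parallel plates}

Consider a massless scalar field $\phi$ with $N$ components between plates at $z=0$ and $z=\ell$. We allow any boundary condition that makes $-d^2/dz^2$ self-adjoint and nonnegative. Put $\Phi=(\phi(0),\phi(\ell))$ and $\Phi'=(\phi'(0),-\phi'(\ell))$. Every self-adjoint condition has the form \cite[Theorem 1.4.4]{BK}
\[
\Pi_D\Phi=0,\qquad \Pi_N\Phi'=0,\qquad \Pi_R\Phi'=\Lambda\,\Pi_R\Phi .
\]
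Here $\Pi_D,\Pi_N,\Pi_R$ are mutually orthogonal projections on $\mathbb C^{2N}$ with sum $1$, and $\Lambda$ is an invertible Hermitian operator on the range of $\Pi_R$. Let $J$ exchange the two plates. When the Robin part $\Pi_R$ vanishes, define the unitary matrix $S=(\Pi_N-\Pi_D)J$.

\begin{theorem}\label{plates}
The plates have a partner if and only if $\Pi_R=0$ and $\det(1-xS)$ has integer coefficients. In that case
\begin{equation}\label{frame}
\det(1-xS)=\prod_{d\geq1}(1-x^d)^{e_d}
\end{equation}
with integers $e_d$, only finitely many of them nonzero. The plates have temperature inversion symmetry if and only if, in addition, there are a positive integer $\nu$ and one sign such that
\begin{equation}\label{bal}
e_d\,d^{-p/2}=\pm\,e_{\nu/d}\,(\nu/d)^{-p/2}\qquad\text{for all }d\geq1,
\end{equation}
where $e_x=0$ for nonintegral $x$.
\end{theorem}

\begin{proof}
Fold the interval at its midpoint. This gives a field with $2N$ components on $[0,\ell/2]$, with local conditions at both ends and no Robin part at the fold. Its heat trace has the standard expansion, in which the coefficient of $t$ is $A_3=\frac12\tr\Lambda^2$ \cite{BG,V}. By (\ref{heat}), a partner can exist only if $\Pi_R=0$, and then $k=0$.

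Let $\Pi_R=0$. A wave of frequency $\omega>0$ gains the factor $e^{i\omega\ell}J$ in crossing the gap and the factor $\Pi_N-\Pi_D$ on reflection. The multiplicity of $\omega$ is therefore that of $e^{-i\omega\ell}$ as an eigenvalue of $S$. Write the eigenvalues as $e^{-i\theta_\alpha}$ with $0<\theta_\alpha\leq2\pi$. If (\ref{towers}) holds, the two ways of computing $\sum_jg_je^{-t\omega_j}$ give
\[
\frac{\sum_\alpha e^{-t\theta_\alpha/\ell}}{1-e^{-2\pi t/\ell}}=\sum_j\frac{c_j}{e^{2\pi t/L_j}-1}.
\]
The left side has poles only on $i\ell\mathbb Z$. If some lengths were not multiples of $\ell$, the smallest such length $L$ would give an uncancelled pole at $t=iL$ on the right. So every length has the form $d\ell$ with $d$ an integer. Call its coefficient $e_d$.

The residues at $t=in\ell$ give $\tr S^n=\sum_{d|n}d\,e_d$, which is equivalent to (\ref{frame}). The multiplicity of a primitive $d$th root of unity is $\sum_{n\geq1}e_{nd}$. Descending induction on $d$ shows that the $e_d$ are integers, so $\det(1-xS)$ has integer coefficients.

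Conversely, if the coefficients are integers, Kronecker's theorem shows that the characteristic polynomial of $S$ is a product of cyclotomic polynomials. This gives (\ref{frame}), and the spectrum is the sum of the towers of order $0$, length $d\ell$ and coefficient $e_d$. Condition (\ref{pal}) becomes (\ref{bal}), with $\lambda^2=\nu\ell^2$.
\end{proof}

For $p=0$ and the plus sign, (\ref{bal}) is the condition for a balanced Frame shape, familiar from the theory of eta products \cite{CN}.

Consider a single component with $\Pi_R=0$. Dirichlet or Neumann conditions on both plates give $\det(1-xS)=1-x^2$. In every other case $\det S=1$ and the determinant is $1-2x\cos\theta+x^2$. A partner then exists for exactly five angles:
\begin{center}
\begin{tabular}{cll}
$\theta$ & nonzero exponents & example\\ \hline
$0$ & $e_1=2$ & periodic\\
$\pi/3$ & $e_1=e_6=1,\ e_2=e_3=-1$ & quasi-periodic\\
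$\pi/2$ & $e_2=-1,\ e_4=1$ & Dirichlet--Neumann\\
$2\pi/3$ & $e_1=-1,\ e_3=1$ & quasi-periodic\\
$\pi$ & $e_1=-2,\ e_2=2$ & antiperiodic
\end{tabular}
\end{center}
In the last four rows the first and last exponents have equal modulus, so (\ref{bal}) fails for $p\geq1$. For a single component and $p\geq1$, the symmetry therefore holds \emph{only} for Dirichlet, Neumann and periodic conditions. In particular Boyer's plates obey no law (\ref{law}) with $Y=X$, whatever the scale or the thermodynamic function.

Symmetry between the plates is not the deciding property, however. Two identical Robin plates with a finite nonzero coupling have no partner at all. In the other direction, take $p=2$, with $n_1\geq1$ Dirichlet--Dirichlet components and $n_2\geq1$ Dirichlet--Neumann components. Then $e_2=n_1-n_2$ and $e_4=n_2$. These unlike plates have the symmetry exactly when
\[
n_1:n_2\;=\;1:1,\qquad 3:2\qquad\text{or}\qquad1:2 .
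\]
As a check take $(n_1,n_2)=(3,2)$, for which $\lambda^2=8\ell^2$. The vacuum energy is $-(3-\frac74)\pi^2/(1440\,\ell^3)$. Multiplying by $(\lambda/\beta)^4$ gives $-5\pi^2\ell/(90\beta^4)$, the blackbody term of five scalars.

We can now place the duality of \cite{FO,ST} within this scheme. For $k=0$, equation (\ref{suff}) reads $\hat f_X(s)=\lambda^{2s-w}\hat f_Y(w-s)$. By (\ref{mellin}), the residue of $\hat f_X$ at $s=0$ is $-E_X$, where $E_X$ is the zeta-regularized vacuum energy. The residue of $\hat f_Y$ at $s=w$ is the coefficient $C_Y$ of the Stefan--Boltzmann term $C_YT^w$. Hence
\[
E_X=C_Y\,T^w\big|_{T=1/\lambda}.
\]
For Boyer's plates choose $\lambda=2\ell$. The partner has coefficient $-1$ at length $2\ell$ and coefficient $2^{-p}$ at length $\ell$. Its free energy is minus that of a Fermi gas with transverse frequencies $n\pi/\ell$, as the exchange of Euclidean axes suggests. For $p=2$ this gives $E_X=\frac78\pi^2/(1440\,\ell^3)$ per polarization, the result of \cite{Boyer,ST}. That duality is thus one residue of an inversion law between two different systems.

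\section{Inversion laws for cavities and closed spaces}

In this section $p$ is arbitrary. By (\ref{heat}), no system whose compact section has even dimension has a partner. This excludes, for instance, all waveguides with a smooth two-dimensional cross-section.

Next consider a scalar field in a smooth cavity $\Omega$ of dimension $m\geq2$, with Dirichlet, Neumann or Robin conditions on the whole wall. Here $A_1=\mp\frac14(4\pi)^{(1-m)/2}|\partial\Omega|\neq0$ \cite{BG,V}, so no such cavity has a partner, whatever its shape.

For the electromagnetic field in a smooth conducting cavity in $\mathbb R^3$ one has $A_1=0$. Suppose that the wall is connected, with genus $g$ and principal curvatures $\kappa_1,\kappa_2$. Theorem 1 of \cite{BGH} then gives
\[
A_3=\frac{1}{256\pi}\int_{\partial\Omega}\bigl(3\kappa_1^2+2\kappa_1\kappa_2+3\kappa_2^2\bigr)+\frac{1-g}{2}.
\]
This is positive for $g\leq1$, so no such cavity of spherical or toroidal topology has a partner. The same theorem shows that $A_2$ is a nonzero multiple of $\int_{\partial\Omega}(\kappa_1+\kappa_2)$. This excludes every cavity, of any topology, whose total mean curvature is nonzero.

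For closed spaces we obtain a complete list.

\begin{theorem}\label{closed}
Let $\mathcal M$ be a closed connected Riemannian manifold of dimension $m\geq1$ and scalar curvature $R$. Let $V$ be a smooth real function with $-\Delta+V\geq0$. The scalar field with this transverse operator has a partner if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\mathcal M$ is a circle and $V=0$;
\item[(ii)] $\mathcal M$ is a round $\mathbb S^3$ and $V=R/6$;
\item[(iii)] $\mathcal M$ is a round $\mathbb{RP}^3$ and $V=R/6$.
\end{enumerate}
It has temperature inversion symmetry exactly in cases (i) and (ii).
\end{theorem}

\begin{proof}
Cases (i) and (ii) are single towers, of orders $0$ and $2$. In case (iii), with unit radius, the frequencies are the odd integers $n$, with multiplicity $n^2$. Thus $(L_1,c_1)=(2\pi,1)$ and $(L_2,c_2)=(\pi,-4)$. There is a partner, but $|b_2/b_1|=2^{1+p/2}\neq1$, so there is no symmetry.

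Conversely, suppose that a partner exists. By (\ref{heat}), $m$ is odd and $k=m-1$. The full heat trace of a closed manifold of odd dimension has no constant term, so $-A_m$ is the number of zero modes. For $m\geq3$ there are therefore none. Moreover $A_4=0$, where \cite{BG,V}
\begin{equation}\label{A4}
(4\pi)^{m/2}A_4=\int_{\mathcal M}\Bigl[\tfrac12\bigl(V-\tfrac R6\bigr)^2+\tfrac1{180}\bigl(|\mathrm{Riem}|^2-|\mathrm{Ric}|^2\bigr)\Bigr].
\end{equation}
For $m=1$ this gives $V=0$, which is case (i).

\medskip\noindent\emph{Dimension three.}
Here $|\mathrm{Riem}|^2-|\mathrm{Ric}|^2=3|\mathrm{Ric}_0|^2$, where $\mathrm{Ric}_0$ is the traceless Ricci tensor. So (\ref{A4}) forces $\mathrm{Ric}_0=0$ and $V=R/6$, and the sectional curvature is constant. The constant function has eigenvalue $R/6$, which must be positive. After rescaling, $\mathcal M=\mathbb S^3/\Gamma$ with unit radius.

The frequencies are then integers $n$, and the modes are the $\Gamma$-invariant harmonic polynomials of degree $n-1$. By (\ref{towers}) their number is $n^2\chi(n)$ with $\chi$ periodic. Since $\chi(1)=1$, there is some $n>1$ for which all $n^2$ harmonics are invariant. Among them is the zonal harmonic $\sin n\theta/\sin\theta$, where $\theta$ is the distance from an arbitrary point $x$. It takes the value $n$ at $x$ and has smaller modulus for $0<\theta<\pi$. Every element of $\Gamma$ therefore maps each $x$ to $\pm x$. So $\Gamma\subset\{\pm1\}$, which gives (ii) or (iii).

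\medskip\noindent\emph{Odd dimensions $m\geq5$.}
We shall compute the volume in two ways and reach a contradiction. Put $D=\sqrt{-\Delta+V}$ and $U(t)=e^{-itD}$. The group $U(t)$ transports wave front sets along the geodesic flow \cite{DG}. Every frequency lies in one of the towers, so
\[
\prod_{j=1}^h\bigl(U(L_j)-1\bigr)=0 .
\]
Expanding the product writes the identity as a linear combination of finitely many $U(t)$ with $t>0$. Apply this relation to a distribution whose wave front set is a single, arbitrary ray. That ray must return to itself under the flow, so all geodesics are closed. By Wadsley's theorem \cite{Wad} they have a common period. Let $L_*$ be the least one.

For $x>0$ define
\[
\gamma(x)=\lim_{\epsilon\downarrow0}\frac{\Tr e^{-(\epsilon+ix)D}}{\Tr e^{-\epsilon D}}.
\]
A tower of length $L$ and coefficient $c$ contributes $c\,k!\,(L/2\pi\epsilon)^m(1+o(1))$ to the numerator if $x\in L\mathbb N$, and $O(1)$ otherwise. Hence
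\begin{equation}\label{gamma}
\gamma(x)=\sum_{j:\;x\in L_j\mathbb N}c_jL_j^m\Big/\sum_jc_jL_j^m ,
\end{equation}
and in particular $\gamma$ is real.

The flow is a circle action, so its fixed sets in the unit cosphere bundle are clean submanifolds. If $x\notin L_*\mathbb N$, they have dimension less than $2m-1$. By the trace formula \cite[Theorem 4.5]{DG}, a clean fixed set of dimension $d$ contributes to $\Tr U(t)$ a singularity with a symbol of order $(d-1)/2$. This is lower than the order $m-1$ at $t=0$, so $\gamma(x)=0$.

At $x=L_*$ the operator $U(L_*)$ is a constant $\eta$ of modulus one plus a compact operator, because the subprincipal symbol of $D$ vanishes \cite[Section 3]{DG}. Thus $e^{-iL_*\omega_j}\to\eta$ and $\gamma(nL_*)=\eta^n$. As $\gamma$ is real, $\eta=\pm1$.

Equation (\ref{gamma}) determines the towers one after another, starting from the shortest, up to a common factor. If $\eta=1$ there is a single tower, of length $L_*$. If $\eta=-1$ there are two, of lengths $2L_*$ and $L_*$, with coefficients in the ratio $1:-2^{m-1}$. The common factor is fixed by the simplicity of the ground state. So the spectrum is either
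\[
\omega=\frac{2\pi n}{L_*}\quad(n\geq1)\qquad\text{or}\qquad\omega=\frac{\pi n}{L_*}\quad(n\geq1\text{ odd}),
\]
with multiplicity $n^{m-1}$ in both cases. Let $v$ be the volume of $\mathcal M$ divided by that of the unit sphere $\mathbb S^m$. By Weyl's law the number of frequencies below $\omega$ is asymptotic to $2v\,\omega^m/m!$. Therefore
\begin{equation}\label{v1}
v=2^{j}\,(m-1)!\,(L_*/2\pi)^m,\qquad j=-1\ \text{ or }\ j=m-2 .
\end{equation}

The second computation uses three known results on closed manifolds all of whose geodesics are closed.
\begin{itemize}
\item In dimension at least two, the fundamental group $\Gamma$ is finite, and the universal cover $\widetilde{\mathcal M}$ has the integral cohomology ring of a compact rank one symmetric space. This is the theorem of Bott, Samelson and McCleary; see \cite{FLS}. For odd $m\geq5$ it follows that $\widetilde{\mathcal M}$ is homeomorphic to $\mathbb S^m$ \cite{Smale}.
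\item On a topological sphere of dimension at least four, all prime geodesics have the same length $\widetilde L$ \cite{RW}.
\item An odd-dimensional sphere with this last property has the volume of the round sphere of circumference $\widetilde L$ \cite{Wein,Yang}.
\end{itemize}

The length $\widetilde L$ is a common period on $\mathcal M$, so it is a multiple of $L_*$. The flow on $\widetilde{\mathcal M}$ at time $L_*$ covers the identity, so it is induced by some $\delta\in\Gamma$. Reversal of velocities commutes with $\delta$ and inverts the flow, whence $\delta^2=1$. Thus $\widetilde L$ is $L_*$ or $2L_*$, and
\begin{equation}\label{v2}
v=2^{j'}\,(L_*/2\pi)^m/|\Gamma|,\qquad j'=0\ \text{ or }\ j'=m .
\end{equation}
By (\ref{v1}) and (\ref{v2}), the integer $(m-1)!\,|\Gamma|$ is a power of two. For $m\geq5$ it is divisible by three, a contradiction.
\end{proof}

\section{Conclusions}

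The distinction drawn in \cite{ST} from one example can be made for every regular free system. Such a system is dual to another at all temperatures exactly when its spectrum is a finite sum of towers of one even order. It has temperature inversion symmetry exactly when that sum is palindromic. Boyer's plates and $\mathbb{RP}^3$ meet the first condition but not the second, and Robin plates meet neither. Among closed connected spaces, the circle and the Einstein universe are the only ones on which a scalar field has the symmetry.

These results concern free fields at zero chemical potential and weights $w\geq2$. Theorem \ref{main} applies to every smooth electromagnetic cavity. However, we have not excluded a spectrum of the form (\ref{towers}) when the total mean curvature vanishes and the wall is disconnected or has genus at least two.

\end{document}
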